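\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\one{{\bf 1}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}

\begin{document}

\title[Renormalized solutions without defect measure]
{Renormalized solutions without defect measure\\
for the non-cutoff Boltzmann equation\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global solutions of the non-cutoff Boltzmann equation constructed by
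Alexandre and Villani satisfy the renormalized equation up to a
non-negative defect measure. We prove that this measure vanishes for plane
symmetric data of arbitrary size with finite mass, energy, second spatial
moment and entropy, when the angular singularity has order $0<s<s_0$. Here
$s_0$ is an absolute constant. The result covers all sufficiently steep
inverse power laws, as well as modified hard and soft potentials, and it
assumes no bound on the macroscopic quantities. The proof mollifies the
solution in coordinates where time is replaced by the optical depth along
characteristics. The resulting commutators are controlled by Bony's
interaction functional and the entropy dissipation.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Boltzmann equation with plane symmetry,
\begin{equation}\label{eq}
\cT f:=f_t+v_1f_x=Q(f,f),\qquad f|_{t=0}=f_0 ,
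\end{equation}
for a density $f(t,x,v)\ge0$, with $x\in\RR$ and
$v=(v_1,v_\perp)\in\RR^3$. The collision operator is
\[
Q(g,f)=\int_{\RR^3}\int_{{\mathbb S}^2}B(v-v_*,\sigma)
\{g'_*f'-g_*f\}\,d\sigma dv_* ,
\]
where $f'=f(v')$, $g_*=g(v_*)$, $g'_*=g(v'_*)$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
We write $z=v-v_*$, and $\theta$ for the angle between $z$ and $\sigma$.
For the repulsive potential $r^{-(p-1)}$ the cross-section is comparable to
$|z|^\gamma\theta^{-2-2s}$, with $s=1/(p-1)$ and $\gamma=1-4s$.

Because of this singularity, $Q$ acts as a fractional diffusion in $v$
\cite{ADVW}. Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} showed
that solutions with some Sobolev regularity and rapid decay are smooth away
from vacuum, and they constructed such solutions for a short time.
Smoothness is now known under bounds on the macroscopic quantities
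\cite{IS}, and global classical solutions exist near equilibrium \cite{GS}.

For large data the theory is much less complete. Under Grad's cutoff,
DiPerna and Lions \cite{DL} obtained global solutions of the renormalized
equation. Without cutoff, Alexandre and Villani \cite{AV} obtained
\begin{equation}\label{defect}
\cT\beta(f)=\dot\beta(f)Q(f,f)+\mu_\beta,\qquad \mu_\beta\ge0,
\end{equation}
for concave $\beta$. (Dots denote derivatives of $\beta$.) The product in
\eqref{defect} is defined as $\cR_1+\cR_2+\cR_3$, where
\begin{gather*}
\cR_1=\big(f\dot\beta(f)-\beta(f)\big)\iint B(f'_*-f_*)\,d\sigma dv_*,
\qquad \cR_2=Q(f,\beta(f)),\\
\cR_3=\iint Bf'_*\,\Gamma(f,f')\,d\sigma dv_*,\qquad
\Gamma(f,f')=\beta(f)+\dot\beta(f)(f'-f)-\beta(f')\ge0 .
\end{gather*}
The measure $\mu_\beta$ comes from Fatou's lemma applied to $\cR_3$. It is
discussed in the appendix of \cite{AV}, and it is recalled in \cite{AMUXY}
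as the obstacle that keeps these objects from being weak solutions. It can
be bounded by the entropy dissipation \cite{ASR}. The question is whether
it is zero.

A recent preprint of Luo and Nie \cite{LN} announces that it is zero for
$0\le\gamma\le1$ in three dimensions. Their argument rests on a bound, stated
in \cite[Section 1.4]{LN}, for the contribution of the angles near zero to
$\iint B(g'-g)^2d\sigma dv$. The bound is $\|g\|^2_{H^s}$ times a factor
that tends to zero with the angular threshold. No such bound can hold: for
$g=\chi(v)\cos(k\cdot v)$ and $|k|\to\infty$, the angles above any fixed
threshold contribute $O(1)$, while the whole integral and
$\|g\|_{H^s}^2$ are both of order $|k|^{2s}$. We therefore regard the
question as open, and we do not use \cite{LN}.

In one space dimension there is an additional estimate, due to Bony
\cite{Bony}. Cercignani combined it with the entropy dissipation to give a
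weak meaning to $Q(f,f)$, also for Maxwellian molecules without cutoff
\cite{Ce05,Ce06}. For cutoff kernels that vanish fast enough at zero
relative velocity, it leads to strong solutions \cite{BCP,Wy,Zhu}. Without
cutoff, however, a weak formulation of \eqref{eq} does not give equality in
\eqref{defect}. One needs a chain rule, and $\cT f$ is not known to be a
function.

We now state our assumptions. The cross-section is supported in
$0<\theta\le\pi/2$ and has the form $B=\Phi(|z|)b(\cos\theta)$, with
\begin{equation}\label{kernel}
\Phi(r)=r^{\gamma_0}\la r\ra^{\gamma-\gamma_0},\qquad
K_0^{-1}\theta^{-2-2s}\le b(\cos\theta)\le K_0\theta^{-2-2s},
\end{equation}
where $0\le\gamma_0\le1$, $-3\le\gamma\le1$ and $\la r\ra=(1+r^2)^{1/2}$.
The choice $\gamma_0=\gamma$ gives the true hard potentials, and
$\gamma_0=0$ gives the modified potentials of \cite{AMUXY}. The initial
datum satisfies
\begin{equation}\label{data}
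f_0\ge0,\qquad \iint f_0\,(1+x^2+|v|^2+|\log f_0|)\,dxdv<\infty .
\end{equation}
We put $F=ff_*$, $F'=f'f'_*$ and
\[
D(f)=\frac14\int B\,(F'-F)\log\frac{F'}F .
\]
Collision integrals without differentials are taken with respect to
$d\sigma dv_*dv$. Let $\cB$ be the set of $\beta\in C^2([0,\infty))$ such
that $\beta(0)=0$ and $\dot\beta$ has compact support.

\begin{theo}\label{main}
{\bf (Global solutions without defect measure)}
There is an absolute constant $s_0>0$ with the following property. Assume
\eqref{kernel} with $0<s<s_0$, and \eqref{data}. Then there exists $f\ge0$
which satisfies the bound \eqref{data} locally uniformly in $t\ge0$,
conserves mass, satisfies the energy and entropy inequalities, and solves
\eqref{eq} in the following sense. For all $\beta\in\cB$ and
$\chi\in C^\infty_0([0,\infty)\times\RR\times\RR^3)$,
\begin{multline}\label{renorm}
\iiint\beta(f)\,\cT\chi\,dvdxdt+\iint\beta(f_0)\chi|_{t=0}\,dvdx\\
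=\frac12\iint\Big(\int B\,(F'-F)
\big(\dot\beta(f')\chi'-\dot\beta(f)\chi\big)\Big)dxdt ,
\end{multline}
and the last integral converges absolutely. Every limit point of the cutoff
approximations $f_n$ of Section \ref{s3} is such a solution.
\end{theo}

\begin{coro}\label{cor}
For these solutions, $\mu_\beta=0$ in \eqref{defect} for every bounded,
increasing, concave $\beta\in C^2$ with $\beta(0)=0$. Moreover, for concave
$\beta\in\cB$, the terms $\cR_3$ of the approximate equations converge
strongly in $L^1_{loc}$ to $\cR_3$ along any subsequence with $f_n\to f$.
\end{coro}

\begin{rema}
The theorem includes the potentials $r^{-(p-1)}$ with $p>1+1/s_0$, with no
modification of the cross-section. It answers only part of the question
left by \cite{AV}: we treat neither two or three space variables nor the
whole range $0<s<1$. The value of $s_0$ given by the proof is very small,
and we have not tried to optimize it.
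\end{rema}

Let us explain the proof. The function $g=\beta(f)$ solves a kinetic
equation with a degenerate fractional diffusion, whose coefficients are
merely integrable in $(t,x)$. Convolution in $x$ commutes with $\cT$, but
there is no evident bound for it in the energy space, because the gas may
contain very thin and dense layers.

We first mollify in $v_\perp$. This commutes with $\cT$ and reduces the
energy to an $H^s$ norm in $v_1$ with a scalar weight $a(t,x)$. We then
average over neighboring characteristics at equal values of the optical
depth $y=\int a\,dt$, instead of at equal times. This commutes with
$\pa_y=a^{-1}\cT$ and preserves the measure $a\,dtdxdv$. In the new
coordinates, a translation in $v_1$ is a map whose derivatives are bounded
in $L^1$, and the critical term in this bound is exactly Bony's functional.
A commutator estimate in the spirit of \cite{DL2,Bouchut,Ambrosio} then
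applies. Particles that move at almost the speed of the characteristic have
to be left out of $y$, and the cost of this is what restricts $s$.

Section \ref{s2} collects estimates on the collision operator at a fixed
point $(t,x)$. In Section \ref{s3} we pass to the limit in the cutoff
approximations and bound the defect. Section \ref{s4} introduces the optical
coordinates and proves that the defect vanishes.

\section{Estimates on the collision operator}\label{s2}

From now on $0<s\le1/8$. Fix an even function $\vartheta\in C_0^\infty(-2,2)$
which equals $1$ on $[-1,1]$ and is non-increasing on $[0,\infty)$. For
$n\ge2$ put
\[
B_n=\Phi_n(|z|)\,b(\cos\theta)\one_{\theta\ge1/n},\qquad
\Phi_n(r)=\Phi(r)\vartheta(r/n),\qquad B_\infty=B .
\]
In this section $f=f(v)\ge0$ has finite mass and energy. We set
\[
\rho_k=\int f\la v\ra^kdv,\qquad \cI=\iint F z_1^2\,dvdv_*,\qquad
d=\int B\,(\sqrt{F'}-\sqrt F)^2\le D ,
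\]
and $\rho=\rho_0$. When a statement concerns a truncated cross-section,
$d$ and $D$ are computed with that cross-section. We use freely the exchange
of primed and unprimed variables, and the formula behind the cancellation
lemma \cite[Lemma 1]{ADVW}:
\begin{equation}\label{cv}
\iint W(|z|,\theta)G(v')\,d\sigma dv
=\iint W\Big(\frac{|z|}{\cos(\theta/2)},\theta\Big)
\frac{G(v)}{\cos^3(\theta/2)}\,d\sigma dv .
\end{equation}

\subsection{Upper bound estimates}

The first lemma is a version of Cercignani's observation
\cite{Ce05,Ce06} that $\cI$ and $D$ control the collision operator.

\begin{lemm}\label{source}
Let $Q_n$ be the collision operator with cross-section $B_n$, $n<\infty$.
If $\psi\in C^1$ is supported in $|v|\le R$, where $R\ge1$, then
\[
\Big|\int Q_n(f,f)\psi\,dv\Big|\le CR\,\|\psi\|_{C^1}(d+\cI),
\]
with $C$ independent of $n$ and $R$.
\end{lemm}

\begin{proof}
We shall use twice the inequality
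\begin{equation}\label{transfer}
F\le2F'+2(\sqrt{F'}-\sqrt F)^2 .
\end{equation}
The mean of $\sigma_1^2$ over $\pi/4\le\theta\le\pi/2$ is bounded below,
uniformly in $z$. The exchange of variables turns $\sigma_1^2$ into
$z_1^2/|z|^2$. Hence \eqref{transfer} gives
\begin{equation}\label{iso}
\iint F\,\Phi_n\min(|z|^2,1)\,dvdv_*\lesssim d+\cI .
\end{equation}

Next we claim that
\[
X:=\iint_{|z|\ge1}F\,\Phi_n|z|^{2s}\la v\ra^{-1/2}dvdv_*\lesssim d+\cI .
\]
Let $A$ be a large constant. The region $2A\la v\ra\ge|z|^{1/2}$ is
controlled by \eqref{iso}. Elsewhere put $\theta_1=A\la v\ra/|z|$, which
lies in $[1/n,1/2]$ on the support of $\Phi_n$. Then
\[
|z|^{2s}\la v\ra^{-1/2}\lesssim(A\la v\ra)^{2s}\la v\ra^{-1/2}
\int_{\theta_1\le\theta\le2\theta_1}b\,d\sigma ,
\]
and $\la v'\ra\approx A\la v\ra$ for these angles. Apply \eqref{transfer}.
Its second term contributes $C_Ad$. In the first term we exchange the
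variables. The weight becomes comparable to $A^{1/2}\la v\ra^{2s-1/2}$, and
the constraints imply $\theta\approx\la v\ra/|z|$ and
$|v'|\lesssim\la v\ra/A$. The last condition confines $\sigma$ to a set of
area $O(\la v\ra^2/(A|z|)^2)$. So this term is at most $CA^{-3/2}X$. Since
$X$ is finite, the claim follows for $A$ large.

Finally, $\int Q_n\psi=\frac12\int B_n(F'-F)(\psi-\psi')$, and
\[
|F'-F|=(\sqrt{F'}-\sqrt F)^2+2|\sqrt{F'}-\sqrt F|\min(F,F')^{1/2}.
\]
By symmetry,
\[
\int B_n\min(F,F')(\psi-\psi')^2\lesssim\|\psi\|_{C^1}^2
\iint_{|v|\le R}F\,\Phi_n\min(|z|^2,|z|^{2s})\,dvdv_* .
\]
The Cauchy--Schwarz inequality, \eqref{iso} and the claim finish the proof.
\end{proof}

\subsection{Coercivity estimates}

In the next two lemmas the cross-section is
$\tilde B=B_n\one_{\theta\le\theta_0}$, where $2\le n\le\infty$ and
$0<\theta_0\le\pi/2$. We write $f_M=\min(f,M)$. The following variant of the
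estimates of \cite{ADVW,AV} has a remainder that is linear in $f$.

\begin{lemm}\label{coer}
For $R,M\ge1$,
\[
\int\tilde B\,\one_{|v|\le R}\,(f_*+f'_*)\big(\sqrt{f'_M}-\sqrt{f_M}\big)^2
\le4d+C_RM\theta_0^{1-2s}\rho_2 .
\]
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{point}
(\sqrt F-\sqrt{F'})^2\ge\tfrac14(f_*+f'_*)\big(\sqrt{f_M}-\sqrt{f'_M}\big)^2
+\tfrac12(f_*-f'_*)(f_M-f'_M).
\end{equation}
By symmetry we may assume $f_M>f'_M$, so that $f'_M=f'$. Put
$Y=\sqrt{f_Mf_*}-\sqrt{f'f'_*}$. Then
\[
2Y=(\sqrt{f_M}-\sqrt{f'})(\sqrt{f_*}+\sqrt{f'_*})
+(\sqrt{f_M}+\sqrt{f'})(\sqrt{f_*}-\sqrt{f'_*}),
\]
so $Y^2$ is at least the right hand side of \eqref{point}. If $Y\ge0$, then
$\sqrt F-\sqrt{F'}\ge Y$ and \eqref{point} follows. If $Y<0$, then
$f_*<f'_*f'/f_M$. Hence
\[
(f_*-f'_*)(f_M-f')\le-f'_*(f_M-f')^2/f_M\le-f'_*(\sqrt{f_M}-\sqrt{f'})^2 ,
\]
and the right hand side of \eqref{point} is non-positive.

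By monotone convergence we may assume $n<\infty$. Let $0\le\chi\le1$ be a
cutoff function equal to $1$ for $|v|\le R+1$. Multiply \eqref{point} by
$\tilde B\chi\chi'$ and integrate. The last term gives
$\int\tilde Bf_*\chi\chi'(f_M-f'_M)$, and
\[
\chi\chi'(f_M-f'_M)=\chi^2f_M-(\chi^2f_M)'+(\chi'-\chi)(\chi f_M+\chi'f'_M).
\]
We have $|r\frac d{dr}\Phi_n|\lesssim\Phi\le\la r\ra$ and
$|\chi'-\chi|\lesssim\theta|z|$. By \eqref{cv}, this integral is therefore
$O(M\theta_0^{1-2s}\rho_2)$. The collisions with $|v|\le R$ and
$\chi'\ne1$ satisfy $1\le\theta|z|$, so their contribution to the left hand
side of the lemma obeys the same bound.
\end{proof}

Let $\beta\in\cB$ with $\dot\beta=0$ on $[M,\infty)$. Separating the cases
$f<f'$ and $f>f'$, we write
\begin{equation}\label{split}
\cQ_\beta(\varphi):=\frac12\int\tilde B(F'-F)
\big(\dot\beta(f)\varphi-\dot\beta(f')\varphi'\big)
=\int h\varphi\,dv+J(\varphi),
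\end{equation}
where
\begin{align*}
h&=\iint\tilde B(F'-F)\big(\dot\beta(f)-\dot\beta(f')\big)\one_{f<f'}\,
d\sigma dv_*,\\
J(\varphi)&=\frac12\int\tilde B(F'-F)\,\dot\beta(\max(f,f'))\,
(\varphi-\varphi').
\end{align*}

\begin{lemm}\label{decomp}
We have
\begin{equation}\label{Jbound}
|J(\varphi)|\le\|\dot\beta\|_\infty\,d^{1/2}\cF(\varphi)^{1/2},\qquad
\cF(\varphi):=\int\tilde B\,F\,\one_{f,f'\le M}(\varphi-\varphi')^2 .
\end{equation}
Moreover, for $L\ge2$ and an absolute constant $C$,
\begin{equation}\label{hbound}
\int_{|v|\le R}|h|\,dv\le C\Big(\sqrt L\,\sup_{r>0}|r\ddot\beta(r)|
+\frac{\|\dot\beta\|_\infty}{\log L}\Big)
\big(D+C_RM\theta_0^{1-2s}\rho_2\big).
\end{equation}
Both bounds hold with absolute values inside the collision integrals.
\end{lemm}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second, note that
$|F'-F|\le(F'-F)\log(F'/F)/\log L$ when $F'/F\notin[1/L,L]$. Otherwise
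\[
|F'-F|\le2\sqrt L\,|\sqrt{F'}-\sqrt F|\,(f_*+f'_*)^{1/2}\min(f,f')^{1/2}.
\]
Since $\log r\le2(\sqrt r-1)$, we also have
\[
\min(f,f')^{1/2}|\dot\beta(f)-\dot\beta(f')|
\le2\sup_{r>0}|r\ddot\beta(r)|\;\big|\sqrt{f_M}-\sqrt{f'_M}\big| .
\]
Now apply the Cauchy--Schwarz inequality and Lemma \ref{coer}.
\end{proof}

If the gas is very dense and $\cI$ is moderate, most particles have almost
the same value of $v_1$. The next lemma shows that there can then be few
particles with other velocities, unless the dissipation is large.

\begin{lemm}\label{tail}
Let $d$ be computed with $B$, and put $\Theta=d+\cI+\rho_2$ and
$c=\int_{|v|\le R}\min(f,1)\,dv$. Then
$\rho_{3/2}\,c\le C_R\,\Theta^{1-s/240}$.
\end{lemm}

\begin{proof}
Assume $c>0$ and $\Theta<\infty$, and let $L=\Theta/\rho\ge1$. We show that
\begin{equation}\label{cb}
c\lesssim L^2\rho^{-s/15}.
\end{equation}
This is enough, because $c\lesssim c^{1/16}$ and
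$\rho_{3/2}\le\rho^{1/4}\rho_2^{3/4}\le\Theta L^{-1/4}$.

Put $\varpi=2\sqrt{L/\rho}$ and $\theta_1=\varpi^{1/3}$. If
$\theta_1>\pi/4$, then $\rho\lesssim L$ and \eqref{cb} is clear. So let
$\theta_1\le\pi/4$. If $\bar u$ is the mean of $v_1$, then
$\int f(v_1-\bar u)^2dv=\cI/(2\rho)\le L/2$. This has two consequences.
First, the set
\[
U_1=\{|v_1-\bar u|\le\varpi,\ |v|\le2\sqrt L\}
\]
carries mass at least $\rho/2$. Second, $\{|v|\le R,\ f>M/4\}$ has measure
$O((L/M)^{1/3})$. Take $M=C_RLc^{-3}\ge4$ with $C_R$ large. Then the
integral of $\min(f,1)$ over $U_2=\{|v|\le R,\ f\le M/4\}$ is at least
$c/2$.

For $v_*\in U_2$ we have
\[
f\min(f_*,1)\le f\big(\sqrt{(f_M)'_*}-\sqrt{(f_M)_*}\big)^2
+2(\sqrt{F'}-\sqrt F)^2+2Mf' .
\]
Indeed, the first term suffices if $f'_*\ge M$, and \eqref{transfer} applies
otherwise. Integrate this against $B$ over $v\in U_1$, $v_*\in U_2$ and
$\theta_1\le\theta\le2\theta_1$. Since
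$\Phi(r)\gtrsim\min(r,1)\la r\ra^{-3}$, the left hand side is at least a
constant times $\theta_1^{-2s}\rho c^2L^{-2}$. By Lemma \ref{coer} with the
two particles interchanged, the first two terms on the right give
$O(ML\rho)$. In the third we exchange the variables. Then
$|v|,|v_*|\lesssim\sqrt L$, and the condition $|v'_1-\bar u|\le\varpi$
confines $\sigma$ to a set of area $O(\varpi/|z|)$. As
$b\lesssim\theta_1^{-3}=\varpi^{-1}$, this term is $O(ML^2\rho)$. Hence
$c^5\lesssim L^5\theta_1^{2s}$, which gives \eqref{cb}.
\end{proof}

\subsection{Mollification in the transverse velocity}

For $u\in\RR^3$ let
\[
\cE_u(\varphi)=\iint B(v-u,\sigma)(\varphi'-\varphi)^2d\sigma dv,\qquad
\omega(u)=\la u\ra^\gamma\la u_\perp\ra^{2s},
\]
where $v'$ is computed with $v_*=u$. With
$\Delta_\ell\varphi(v)=\varphi(v+\ell e_1)-\varphi(v)$, put
\[
N(\varphi)=\int_\RR\|\Delta_\ell\varphi\|_{L^2_v}^2
\frac{d\ell}{|\ell|^{1+2s}}=C_s\int|k_1|^{2s}|\hat\varphi(k)|^2dk .
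\]
All our mollifiers are even, smooth probability densities supported in the
unit ball. Let $S_\eps$ be mollification in $v_\perp$ at the scale
$0<\eps\le1$.

\begin{prop}\label{trans}
Let $\varphi$ be bounded and supported in $|v|\le R$. For all $u\in\RR^3$,
\begin{align}
\cE_u(\varphi)&\le C\omega(u)N(\varphi)
+C\la u\ra^2\big(\|\varphi\|_\infty^2+\|\nabla_\perp\varphi\|_\infty^2\big),
\label{T1}\\
\cE_u(S_\eps\varphi)&\le
C\big(\cE_u(\varphi)+\la u\ra^2\|\varphi\|_\infty^2\big),\label{T2}\\
\omega(u)N(S_\eps\varphi)&\le
C_\eps\big(\cE_u(\varphi)+\la u\ra^2\|\varphi\|_\infty^2\big).\label{T3}
\end{align}
The constants depend on $R$, and $C$ does not depend on $\eps$.
\end{prop}

\begin{proof}
{\it Step 1. Proof of \eqref{T1}.}
Only collisions with $|v|\le R$ or $|v'|\le R$ matter. For them,
$|z|\lesssim\la u\ra$ and $\Phi\lesssim\la u\ra^\gamma$. If $\phi$ is the
azimuth of $\sigma$, then
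\begin{equation}\label{shift}
v'_1-v_1=\tfrac12\big(|z_\perp|\sin\theta\cos\phi-z_1(1-\cos\theta)\big).
\end{equation}
The angles $\theta\ge\theta_u:=\la u_\perp\ra/\la u\ra$ contribute
$O(\la u\ra^{\gamma+2s}\|\varphi\|_\infty^2)$. For smaller angles,
$|v'_1-v_1|\le L:=C\theta\la u_\perp\ra$. Pass from $v$ to $v'$ through
$(v_1+\ell,v_\perp)$ and $(v_1+\ell,v'_\perp)$, and average over
$|\ell|\le L$. The middle step is transverse and has length
$O(\theta\la u\ra)$, so it is covered by the last term of \eqref{T1}. By
\eqref{cv}, the other two steps give at most
\[
C\la u\ra^\gamma\int_0^\infty\frac1L\int_{|\ell|\le2L}
\|\Delta_\ell\varphi\|_{L^2}^2\,d\ell\,\frac{d\theta}{\theta^{1+2s}}
\lesssim\omega(u)N(\varphi).
\]

{\it Step 2. A Hardy inequality.}
Let $\cE^0$ be the form $\cE_u$ with $u=0$ and $\Phi=1$, and put
$[\varphi]^2=\cE^0(\varphi)+\|\varphi\|_{L^2}^2$. By Bobylev's formula
\cite[Section 5]{ADVW},
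\[
\cE^0(\varphi)=C\iint b\,|\hat\varphi(k^+)-\hat\varphi(k)|^2d\sigma dk,
\qquad k^+=\tfrac12(k+|k|\sigma),
\]
where $\theta$ is now the angle between $k$ and $\sigma$. With
$\alpha(k)=|k_\perp|/|k|$, we claim that
\begin{equation}\label{hardy}
\int\alpha^{-2s}|\hat\varphi|^2dk\lesssim[\varphi]^2 .
\end{equation}
Let $A$ be large and $\alpha_1>0$ small. Integrate
$|\hat\varphi(k)|^2\le2|\hat\varphi(k^+)-\hat\varphi(k)|^2
+2|\hat\varphi(k^+)|^2$ against $b$ over
$\alpha_1\le\alpha(k)\le A^{-2}$ and $A\alpha(k)\le\theta\le2A\alpha(k)$.
On the left we get a weight comparable to $(A\alpha)^{-2s}$. In the last
term, $\alpha(k^+)\approx\theta$ and $d\sigma dk\approx dk^+\,d(k/|k|)$. For
fixed $k^+$, the direction of $k$ lies in two caps of area
$O(\alpha(k^+)^2A^{-2})$. So the last term is at most
$CA^{-2}\int_{\alpha\ge\alpha_1}\alpha^{-2s}|\hat\varphi|^2dk$. For large
$A$ it can be absorbed, up to $C\|\varphi\|_{L^2}^2$. Letting
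$\alpha_1\to0$ gives \eqref{hardy}.

The symbol of $S_\eps$ is $m(\eps k_\perp)$ with $m$ a Schwartz function.
Its values at $k$ and $k^+$ differ by $O(\min(1,\theta/\alpha(k)))$,
uniformly in $\eps$. Thus \eqref{hardy} yields
\begin{equation}\label{mult}
[S_\eps\varphi]^2+\eps^{2s}N(S_\eps\varphi)\lesssim[\varphi]^2 .
\end{equation}

If $\varphi$ is supported in $|v|\le2r$ with $r\le8\eps$, this improves to
\begin{equation}\label{small}
[S_\eps\varphi]^2+\eps^{2s}N(S_\eps\varphi)\lesssim
(r/\eps)^{2-2s}[\varphi]^2 .
\end{equation}
Indeed, $S_\eps\varphi$ is supported in $|v|\le17\eps$. By scaling and the
usual $H^s$ upper bound for the collision form (for instance
\cite[Theorem 2.1]{AMUXY} with $\gamma=0$), the left hand side is at most
$C\|\la\eps D_v\ra^sS_\eps\varphi\|_{L^2}^2$. Since
$\varphi=\vartheta(|v_\perp|/2r)\varphi$, we have
\[
|\hat\varphi(k)|^2\lesssim r^2\int\la r(k_\perp-k'_\perp)\ra^{-4}
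|\hat\varphi(k_1,k'_\perp)|^2dk'_\perp .
\]
It follows that
\[
\|\la\eps D_v\ra^sS_\eps\varphi\|_{L^2}^2\lesssim(r/\eps)^2
\int\la\eps k_1\ra^{2s}\la rk_\perp\ra^{-4}|\hat\varphi|^2dk
\lesssim(r/\eps)^{2-2s}\int\alpha^{-2s}|\hat\varphi|^2dk ,
\]
and \eqref{small} follows from \eqref{hardy}.

{\it Step 3. Proof of \eqref{T2}, and of \eqref{T3} for bounded $u_\perp$.}
Put $R_1=10(R+2)$. If $|u|\ge R_1$, then $\Phi\approx\la u\ra^\gamma$ for
all relevant collisions. After a translation, \eqref{mult} gives
\eqref{T2}. It also gives \eqref{T3} when $|u_\perp|\le R_1$.

If $|u|\le R_1$, we translate $u$ to $0$, so that
$\Phi\approx|v|^{\gamma_0}$. Use a smooth radial dyadic partition of unity
to write $\varphi=\sum_r\varphi_r$, with $\varphi_r$ supported in
$r/2\le|v|\le2r$. Since $|v'|=|v|\cos(\theta/2)$,
\[
\sum_rr^{\gamma_0}[\varphi_r]^2\lesssim
X:=\cE_u(\varphi)+\|\varphi\|_\infty^2 .
\]
For $r>8\eps$, the function $S_\eps\varphi_r$ is supported in
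$r/4\le|v|\le4r$. By bounded overlap and \eqref{mult}, the sum of these
pieces has energy $O(X)$. For $r\le8\eps$, \eqref{small} gives
$\cE_u(S_\eps\varphi_r)\lesssim(r/\eps)^{2-2s-\gamma_0}X$, and the square
roots of these bounds are summable. This proves \eqref{T2}. In the same way
$\sum_rN(S_\eps\varphi_r)^{1/2}\le C_\eps X^{1/2}$, which is \eqref{T3}.

{\it Step 4. Proof of \eqref{T3} for $|u_\perp|\ge R_1$.}
For $|v|\le R+2$ we have $|z_\perp|\approx\la u_\perp\ra$ and
$|z|\approx\la u\ra$. Fix $\theta\le c_0\theta_u$ with $c_0$ small. By
\eqref{shift}, the image of $d\phi$ under $\ell=v'_1-v_1$ has density at
least a constant times $(\theta|z_\perp|)^{-1}$ on
$|\ell|\le\theta|z_\perp|/8$. Hence the image of $b\,d\sigma$ has density at
least a constant times $\la u_\perp\ra^{2s}|\ell|^{-1-2s}$ on
$|\ell|\le\ell_u:=\min(1,c_1\theta_u\la u_\perp\ra)$. Also
\[
|\Delta_\ell S_\eps\varphi(v)|\le|(S_\eps\varphi)'-S_\eps\varphi|
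+C_\eps\|\varphi\|_\infty\min(1,\theta\la u\ra).
\]
Together with \eqref{T2}, this controls the part $|\ell|\le\ell_u$ of
$\omega(u)N(S_\eps\varphi)$. The rest is at most
$C\omega(u)\ell_u^{-2s}\|\varphi\|_\infty^2
\lesssim\la u\ra^2\|\varphi\|^2_\infty$.
\end{proof}

\section{Cutoff approximations}\label{s3}

\subsection{Uniform estimates}

Following \cite{DL}, we solve
\begin{equation}\label{approx}
\cT f_n=\kappa_nQ_n(f_n,f_n),\qquad
\kappa_n=\Big(1+\frac1n\int f_n\,dv\Big)^{-1}.
\end{equation}
The data converge to $f_0$ in $L^1((1+x^2+|v|^2)dxdv)$, and their entropies
converge to that of $f_0$. The right hand side of \eqref{approx} is globally
Lipschitz in $L^1$. The solutions are global and non-negative, they satisfy
the local conservation laws of mass and momentum, and they satisfy the
energy and entropy inequalities; see \cite{DL} or \cite[Section 5.3]{CIP}.
Thus, on each interval $[0,T]$, the bound \eqref{data} is uniform in $n$,
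and
\begin{equation}\label{Dn}
\int_0^T\!\!\int\kappa_nD_n(f_n)\,dxdt\le C_T ,
\end{equation}
where $D_n$ is the dissipation for $B_n$.

\begin{lemm}\label{bony}
Let $\tilde f$ be a mollification of $f_n$ in $x$. For all $\xi,w\in\RR$,
\begin{equation}\label{line}
\int_0^T\!\!\int\cI(\tilde f)\,dxdt\le C,\qquad
\int_0^T\!\!\int\tilde f(t,\xi+tw,v)(v_1-w)^2dvdt\le C\la w\ra ,
\end{equation}
where $C$ depends only on the mass and the energy. The first bound also
holds for $f_n$.
\end{lemm}

\begin{proof}
The moments $m_k=\int\tilde fv_1^kdv$ satisfy
$\pa_tm_k+\pa_xm_{k+1}=0$ for $k=0,1$. As in \cite{Bony,Ce05},
\begin{gather*}
\frac d{dt}\iint_{x<x'}\big(m_1(x)m_0(x')-m_0(x)m_1(x')\big)dxdx'
=-\int\cI(\tilde f)\,dx,\\
\frac d{dt}\int_{x<\xi+tw}(m_1-wm_0)\,dx=-(m_2-2wm_1+w^2m_0)(t,\xi+tw).
\end{gather*}
Integrate in time. The last statement follows from Fatou's lemma.
\end{proof}

\subsection{Convergence}

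By the compactness theorem of \cite[Section 4]{AV}, the bounds on mass,
energy, entropy and dissipation, together with the angular singularity of
the limit cross-section, make $(f_n)$ relatively compact in
$L^1((0,T)\times\RR\times\RR^3)$. That argument combines velocity averaging
with the coercivity estimate of \cite{ADVW}. It is local in space and time,
so it applies to functions of one space variable.

Let $f$ be any limit point. Along a subsequence, $f_n\to f$ almost
everywhere and in $L^1$ with the weight $\la v\ra^{3/2}$, and
$\kappa_n\to1$ almost everywhere. The mass, energy and entropy statements of
Theorem \ref{main} follow as usual. By Fatou's lemma, $D(f)$ and the
function $\Theta$ of Lemma \ref{tail} belong to $L^1((0,T)\times\RR)$. By
Lemma \ref{decomp}, the integral in \eqref{renorm} converges absolutely.

We extend $f_n$ and $f$ to $t<0$ by free transport, and we set all collision
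terms equal to zero there. Write $p=(t,x)$. For $\beta\in\cB$ define the
distribution $\mu_\beta$ by
\[
\la\mu_\beta,\varphi\ra=\la\cT\beta(f),\varphi\ra
-\int\cQ_\beta(\varphi)\,dp ,
\]
where $\cQ_\beta$ is computed with $B$ and $f$. Then \eqref{renorm} says
that $\mu_\beta=0$. As in \cite{ASR}, the defect is bounded by the
dissipation.

\begin{prop}\label{mu}
The distribution $\mu_\beta$ is a measure. For every $L\ge2$, its total
variation on $\{t<T\}$ satisfies
\[
\|\mu_\beta\|\le C_T\Big(\sqrt L\,\sup_{r>0}|r\ddot\beta(r)|
+\frac{\|\dot\beta\|_\infty}{\log L}\Big),
\]
with $C_T$ independent of $\beta$ and $L$.
\end{prop}

\begin{proof}
Multiply \eqref{approx} by $\dot\beta(f_n)\varphi$, where
$\varphi\in C_0^\infty(\{t<T\})$, and split the collisions at an angle
$\theta_0$.

For $\theta>\theta_0$, the integrands
$\kappa_nB_n(F'_n-F_n)\dot\beta(f_n)\varphi$ converge almost everywhere.
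They also converge in $L^1$. Indeed, the loss part is dominated by
$C|\varphi|\la v_*\ra f_n(v_*)$, which converges in $L^1$. For the gain part
use \eqref{Dn} and
\[
F'_n\le AF_n+(F'_n-F_n)\log(F'_n/F_n)/\log A,
\]
with $A$ arbitrarily large.

For $\theta\le\theta_0$ we use \eqref{split}. Here
$\cF(\varphi)\le C_\varphi M\theta_0^{1-2s}\rho_2$, so the contribution of
$J$ tends to zero with $\theta_0$, uniformly in $n$. The contribution of $h$
is bounded by \eqref{hbound} and \eqref{Dn}. Let $n\to\infty$ and then
$\theta_0\to0$.
\end{proof}

\section{Vanishing of the defect measure}\label{s4}

Fix $T,R\ge1$, and put
\begin{align*}
K&=\{|t|\le T,\ |x|\le R,\ |v|\le R\},\\
K'&=\{|t|\le T,\ |x|\le(1+2T)(R+1),\ |v|\le R+1\}.
\end{align*}
In this section we write $w=v_1$ and $\xi=x-tw$, and we call $(\xi,w)$ a
ray. The variable $v_\perp$ is a parameter in a bounded set. The weight
suggested by Proposition \ref{trans} is
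\[
a(p)=\one_{0<t<T}\int f(p,u)\,\omega(u)\,du .
\]

Let $\eta>0$ be small and put
\[
\lambda=\eta^{8s}.
\]
Implicit constants do not depend on $\eta$. In an expression $\lambda^{-C}$,
the exponent $C$ is an \emph{absolute} constant. Only finitely many such
exponents occur, and we choose $s_0\le10^{-3}$ so small that, for all of
them and all $s<s_0$,
\begin{equation}\label{s0}
\lambda^{-C}\le\eta^{-10^{-5}} .
\end{equation}

\subsection{Optical coordinates}

Choose $n$ and a mollification $\tilde f$ of $f_n$ in $x$ such that
\[
\int_0^T\!\!\iint|\tilde f-f|\la v\ra^{3/2}dvdxdt\le\lambda .
\]
Set $\tilde f=0$ for $t\notin[0,T]$, and let $\tilde\rho=\int\tilde f\,dv$.
Define
\begin{gather*}
\psi_w(u)=\omega(u)\vartheta(\lambda|u|)\,
\frac{1-\vartheta((w-u_1)/\lambda)}{w-u_1},\\
m=\int\tilde f\psi_w\,du,\qquad j=\int\tilde fu_1\psi_w\,du,\qquad
r=\lambda+wm-j .
\end{gather*}
These are functions of $(p,w)$. We have $r\ge\lambda$. The function
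$r-\lambda$ is the integral of $\tilde f\omega$ with the velocities
$|u|\gtrsim1/\lambda$ and $|u_1-w|\lesssim\lambda$ cut off. Therefore
\begin{equation}\label{ra}
\int_{K'}|r-a|\,dpdv\lesssim\lambda^{1/2}.
\end{equation}
The optical depth is
\[
y(t,x,w)=\lambda t+\int_{-\infty}^t(r-\lambda)(\tau,\xi+\tau w,w)\,d\tau .
\]
It is locally Lipschitz and $\cT y=r$. So $(t,x,w)\mapsto q=(\xi,w,y)$ is a
locally bi-Lipschitz homeomorphism of $\RR^3$, and
\[
dq=r\,dpdw,\qquad \cT=r\,\pa_y .
\]
For bounded $w$, \eqref{line} gives $|y-\lambda t|\lesssim\lambda^{-C}$.

We need bounds on $y$ that do not depend on the choice of $\tilde f$. Let
$\Sigma_w=\pa_tm+\pa_xj$. Apply Lemma \ref{source} to $\psi_w$ and to
$\pa_w\psi_w$, and use \eqref{Dn} and Lemma \ref{bony}. We get
\[
|\Sigma_w|+|\pa_w\Sigma_w|\lesssim\lambda^{-C}\nu,\qquad
\nu=H\,dtdx+\tilde\rho\,(\delta_{t=0}+\delta_{t=T})\,dx ,
\]
where $H\ge0$ is supported in $0\le t\le T$ and does not depend on $w$, and
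$\nu$ has mass $O(1)$. By the divergence theorem, for $t\ne0,T$,
\begin{equation}\label{yform}
y=\lambda t+\int_{-\infty}^xm(t,x',w)\,dx'
-\Sigma_w\big(\{(\tau,x'):\tau<t,\ x'<x-(t-\tau)w\}\big).
\end{equation}
Let
\[
\Xi(\xi,w)=\int_0^TH(\tau,\xi+\tau w)\,d\tau
+\tilde\rho(0,\xi)+\tilde\rho(T,\xi+Tw),
\]
so that $\int\Xi\,d\xi\lesssim1$ for each $w$. Subscripts $x$ and $w$ on
functions of $(t,x,w)$ will denote partial derivatives in these variables.
Differentiating \eqref{yform}, we obtain
\begin{equation}\label{yder}
|y_x-m|\lesssim\lambda^{-C}\Xi,\qquad
|y_w|\lesssim\lambda^{-C}(1+\la t\ra\Xi),\qquad
\sup_p\int_{|w|\le R+4}|y_w|\,dw\lesssim\lambda^{-C}.
\end{equation}
For the last bound, note that the moving boundary in \eqref{yform} produces
the factor $t-\tau$, which is the Jacobian of $w\mapsto x-(t-\tau)w$.

Let $P$ be mollification in the variables $q=(\xi,w,y)$ at the scales
$(\eta,\eta,\delta)$, with a product kernel $k$. Here
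\[
\delta=\eta\lambda^{-C_0-1},\qquad\text{and we also set}\qquad
\ell_0=\lambda^{2C_0+2}.
\]
The absolute constant $C_0$ is at least the exponent in \eqref{yder}, and it
is fixed in the next proof. Let $Z$ be the same mollification in $(\xi,w)$,
taken at fixed $t$. By \eqref{yder}, if $|G|\le1$, then $PG$ and $ZG$ have
total variation $O(1/\eta)$ in $|w|\le R+4$, for every $v_\perp$ and every
$p$ with $|t|\le T$. So, if $G$ is also supported in $|v|\le R+1$, then for
all such $p$,
\begin{equation}\label{crude}
\|\Delta_\ell PG\|_{L^2_v}^2+\|\Delta_\ell ZG\|_{L^2_v}^2
\lesssim\min(1,|\ell|/\eta).
\end{equation}

\subsection{Commutator estimates}

The part of the energy carried by the small shifts is
\[
\cN(G)=\int a(p)\int_{|\ell|\le\ell_0}\|\Delta_\ell G\|_{L^2_v}^2
\frac{d\ell}{|\ell|^{1+2s}}\,dp .
\]
The following estimate is the main step of the proof.

\begin{prop}\label{comm}
If $G$ is supported in $K$ and $|G|\lesssim1$, then
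$\cN(PG)\le2\,\cN(G)+O(\eta^s)$.
\end{prop}

\begin{proof}
Let $|\ell|\le\lambda/4$. A bar will denote evaluation at $(p,w+\ell)$. In
optical coordinates, the translation $w\mapsto w+\ell$ at fixed $p$ is the
map
\[
V(q)=q+(-\ell t,\ \ell,\ Y),\qquad Y=\bar y-y ,
\]
and its Jacobian is $\bar r/r$. Hence
\[
(PG)(Vq)-P(G\circ V)(q)
=\int\Big[k(Vq-Vq')\frac{\bar r}r(q')-k(q-q')\Big]G(Vq')\,dq' .
\]
The two kernels are probability densities in $q'$. So their $L^1$ distance
is at most twice their $L^1$ distance on the support of $k(q-\cdot)$. The
commutator is therefore bounded by a constant times the mean of
\[
\frac{|\ell|}\eta|t(q)-t(q')|+\frac1\delta|Y(q)-Y(q')|
+\Big|\frac{\bar r}r(q')-1\Big|
\]
over the box with center $q$ and half-sides $(\eta,\eta,\delta)$.

Let $\Omega$ be a box in $q$ that contains the unit neighborhood of the
image of $K'$, with $\xi,w=O(1)$ and $y=O(\lambda^{-C})$. On $\Omega$ we
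have $|t|\lesssim\lambda^{-C}$. Denote by $\|\cdot\|$ the norm of
$L^1(\Omega,dq)$, and by $\pa_1,\pa_2,\pa_3$ the derivatives in
$q=(\xi,w,y)$. For $\delta\le1$, the $L^1(dq)$ norm of the commutator on the
image of $K'$ is at most a constant times
\begin{equation}\label{sum}
|\ell|\Big(\|\pa_1t\|+\|\pa_2t\|+\frac\delta\eta\|\pa_3t\|\Big)
+\frac\eta\delta\big(\|\pa_1Y\|+\|\pa_2Y\|\big)+\|\pa_3Y\|
+\Big\|\frac{\bar r}r-1\Big\| .
\end{equation}
For any locally Lipschitz function $X$, the chain rule gives
\[
r\pa_3X=\cT X,\qquad r\pa_1X=rX_x-y_x\cT X,\qquad
r\pa_2X=t\,r\pa_1X+rX_w-y_w\cT X .
\]
Take $X=t$. Since $dq=r\,dpdw$, the bounds \eqref{yder} show that
$\|\pa_it\|\lesssim\lambda^{-C}$ for $i=1,2,3$. Next,
$\cT Y=\bar r-r-\ell\bar y_x$ and
$|\bar r-r|\lesssim|\ell|\lambda^{-C}\tilde\rho$. So the last two terms of
\eqref{sum} are $O(|\ell|\lambda^{-C})$.

The terms $\pa_1Y$ and $\pa_2Y$ are quadratic in $\tilde f$. We have
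\[
r\pa_1Y=r\bar y_x-y_x(\bar r-\ell\bar y_x).
\]
Put $\pi=\int\tilde f\,\one_{|u_1-w|\ge\lambda/2}\,du$. Then
$m,j,\bar m,\bar\jmath$ are all $O(\lambda^{-C}\pi)$. By \eqref{yder},
\[
\bar r-\ell\bar y_x=\lambda+w\bar m-\bar\jmath
+O(|\ell|\lambda^{-C}\bar\Xi).
\]
Inserting this and \eqref{yder} in the formulas above, we find on $\Omega$
\[
|r\pa_1Y|+|r\pa_2Y|\lesssim\lambda^{-C}\Big(|m\bar\jmath-j\bar m|
+(1+\pi)(1+\Xi+\bar\Xi)+|\ell|\,\Xi\,\bar\Xi\Big).
\]
We integrate the three terms in $p$, for fixed $w$.

For the first term, symmetrization gives
\[
m\bar\jmath-j\bar m=\frac12\iint\tilde f\tilde f_*\,(u_{*1}-u_1)
\big(\psi_w(u)\psi_{w+\ell}(u_*)-\psi_w(u_*)\psi_{w+\ell}(u)\big)\,dudu_* .
\]
The functions $\psi_w$ and $\psi_{w+\ell}$ are products of one common factor
with smooth functions of $u_1$ alone. So the last bracket is
$O(\lambda^{-C}|u_1-u_{*1}|)$, and
\[
|m\bar\jmath-j\bar m|\lesssim\lambda^{-C}\cI(\tilde f).
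\]
This is controlled by the first estimate in \eqref{line}.

For the second term, $\Xi$ is constant on the lines of slope $w$, and
$\bar\Xi$ is constant on those of slope $w+\ell$. By the second estimate in
\eqref{line}, the integral of $\pi$ along any of these lines is
$O(\lambda^{-2})$. So this term has integral $O(\lambda^{-C})$.

For the third term, the map $(t,x)\mapsto(x-tw,x-t(w+\ell))$ has Jacobian
$|\ell|$. So this term has integral $O(1)$.

We conclude that, for an absolute constant $C_0\ge1$ that does not depend on
$\delta$, the quantity \eqref{sum} is
$O(\lambda^{-C_0}(|\ell|\delta/\eta+\eta/\delta))$. With our choice of
$\delta$ and $\ell_0$, this is $O(\lambda)$ for $|\ell|\le\ell_0$. The
commutator is bounded, and $P$ is a contraction in $L^2(dq)$. Using
\eqref{ra} on both sides, we obtain
\[
\int a\|\Delta_\ell PG\|_{L^2_v}^2dp\le
2\int a\|\Delta_\ell G\|_{L^2_v}^2dp+O(\lambda^{1/2}),
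\qquad|\ell|\le\ell_0 .
\]
By \eqref{crude}, the error can be replaced by
$O(\min(\lambda^{1/2},|\ell|/\eta))$. Its integral against
$|\ell|^{-1-2s}d\ell$ is $O(\lambda^{1/2-s}\eta^{-2s})=O(\eta^s)$.
\end{proof}

\subsection{Convergence of the mollified functions}

Consider bounded test functions $\varphi$ that are supported in $|v|\le R+3$
and are locally Lipschitz in $(t,x,w)$, uniformly in $v_\perp$. For them put
\[
|||\varphi|||=\sup_{p:\,|t|\le T}
\big(\|\varphi(p)\|_{L^\infty_v}+N(\varphi(p))^{1/2}\big).
\]
We denote by $G^{(\ell)}$ the mollification of $G$ in $w$, at fixed $p$ and
at the scale $\ell$.

\begin{lemm}\label{close}
Let $G$ be supported in $K$, with $|G|\lesssim1$ and
$|\la\cT G,\varphi\ra|\le A\,|||\varphi|||$ for some $A\ge1$. Then, for
$0<\ell\le1/2$,
\begin{gather}
\|\cT PG\|_{L^1}\lesssim A\eta^{-s},\qquad
\|PG-ZG\|_{L^1(K')}\lesssim A\eta^{1/7},\label{c1}\\
\|(PG-G)^{(\ell)}\|_{L^1(K')}\lesssim A\ell^{-1}\eta^{1/7}.\label{c2}
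\end{gather}
\end{lemm}

\begin{proof}
The operator $P$ is symmetric in $L^2(dq)$ and commutes with $\pa_y$. Hence,
for bounded $\Psi$,
\begin{equation}\label{dual}
\int\Psi\,\cT PG\,dpdv=\la\cT G,P\Psi\ra .
\end{equation}
The same identity holds for $Z$. By \eqref{crude},
$|||P\Psi|||\lesssim\eta^{-s}\|\Psi\|_\infty$ when $\Psi$ is supported in
$|v|\le R+1$. This proves the first bound.

For the second bound, regard $y$ as a function of $(t,\xi,w)$. Let
$|t|\le T+1$ and $|\xi'-\xi|,|w'-w|\le\eta$. By \eqref{yform},
$|y(t,\xi',w')-y(t,\xi,w)|$ is at most
\[
o(t,\xi,w):=C\lambda^{-C}\Big(\eta
+\int_{|x'-\xi-tw|\le C\eta}\tilde\rho(t,x')\,dx'
+\nu\big(\{|x'-\xi-\tau w|\le C\eta\}\big)\Big).
\]
Call the ray $(\xi,w)$ good if $\int_{|t|\le T+1}o\,dt\le\eta^{1/2}$. By
Chebyshev's inequality, the bad rays that meet $K'$ form a set of measure
$O(\lambda^{-C}\eta^{1/2})$.

Suppose that $(\xi,w)$ is good, that $|t'|\le T$, and that
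$|y(t,\xi,w)-y(t',\xi',w')|\le\delta$. Then $|t-t'|\le\eta^{1/5}$.
Otherwise, since $y$ increases along each ray at a rate at least $\lambda$,
the two depths would differ by at least $\lambda\eta^{1/5}-\delta$ on a time
interval of length $\eta^{1/5}$ adjacent to $t'$. By \eqref{s0}, this is
impossible for a good ray.

Now let $\phi$ be supported in $K'$ with $|\phi|\le1$. Let $\Psi$ be its
primitive in time along the good rays, and $\Psi=0$ on the bad rays. By
\eqref{dual},
\[
\int(PG-ZG)\phi\,dpdv=-\la\cT G,P\Psi-Z\Psi\ra+O(\lambda^{-C}\eta^{1/2}).
\]
The function $\Psi$ is $1$-Lipschitz along each ray. The preceding paragraph
thus gives $|P\Psi-Z\Psi|\le\eta^{1/5}$ for $|t|\le T$. With \eqref{crude},
it follows that $|||P\Psi-Z\Psi|||\lesssim\eta^{1/5-2s}$. This proves
\eqref{c1}.

It remains to estimate $ZG^{(\ell)}-G^{(\ell)}$. This is an averaging lemma
of the type found in \cite{DLM}, and we include the short proof. Let
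$E_\varsigma$ be the difference of the mollifications in $x$ at the scales
$\varsigma$ and $\varsigma/2$. Put $\tau=\varsigma^{2/3}$ and
$MG=\tau^{-1}\int_0^\tau G(t-t',x-t'w,v)\,dt'$. At the spatial frequency
$\zeta$, the symbol of $M$ has $L^2_w$ norm $O((\tau|\zeta|)^{-1/2})$, and
the symbol of $E_\varsigma$ is $O((\varsigma|\zeta|)^{1/2})$. Therefore
\[
\|E_\varsigma(MG)^{(\ell)}\|_{L^2}\lesssim\ell^{-1/2}\varsigma^{1/6}.
\]
On the other hand, for $|\phi|\le1$ supported in $|v|\le R+1$, the integral
of $\phi\,E_\varsigma(G-MG)^{(\ell)}$ equals $\la\cT G,\varphi\ra$, where
\[
\varphi=\int_0^\tau\Big(1-\frac{t'}\tau\Big)
(E_\varsigma\phi^{(\ell)})(t+t',x+t'w,v)\,dt' .
\]
Here $|\varphi|+|\varphi_w|\lesssim\tau/\ell+\tau^2/\varsigma$. Hence
$\|E_\varsigma G^{(\ell)}\|_{L^1}\lesssim A\ell^{-1}\varsigma^{1/6}$. Sum
over the dyadic scales $\varsigma\le\eta^{6/7}$. We see that $G^{(\ell)}$
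lies within $O(A\ell^{-1}\eta^{1/7})$ in $L^1$ of a function whose
derivatives in $x$ and $w$ are $O(\eta^{-6/7})$ and $O(\ell^{-1})$. At each
time, $Z$ is an average of translations of size $O(\eta)$ in $(x,w)$.
Together with \eqref{c1}, this gives \eqref{c2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $\beta\in\cB$, with $\dot\beta=0$ on $[M_0,\infty)$, and fix
$\chi\in C_0^\infty(\RR\times\RR\times\RR^3)$. Let $\beta_1\in\cB$ satisfy
$0\le\dot\beta_1\le1$, with $\dot\beta_1=1$ on $[0,M_0]$ and
$\dot\beta_1=0$ on $[M,\infty)$. Then $\beta\circ\beta_1=\beta$. We shall
prove that
\begin{equation}\label{goal}
|\la\mu_\beta,\chi\ra|\le\|\chi\|_\infty\|\dot\beta\|_\infty
\|\mu_{\beta_1}\| .
\end{equation}
This implies the theorem. Indeed, if $\dot\beta_1$ is a slowly varying
function of the logarithm of its argument, then
$\sup_r|r\ddot\beta_1(r)|$ is as small as we wish. By Proposition \ref{mu},
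so is $\|\mu_{\beta_1}\|$.

\smallskip
{\it Step 1. Localization.}
Let $0\le\chi_0\le1$ be a cutoff function equal to $1$ near the support of
$\chi$. Choose $T$ and $R$ so that $K$ contains the unit neighborhood of the
support of $\chi_0$. Put $g=\chi_0\beta_1(f)$. Let $h$, $J$ and $\cF$ be
associated with $\beta_1$ and $B$. For Lipschitz $\varphi$ we have
\begin{equation}\label{geq}
\la\cT g,\varphi\ra=\mathcal L(\varphi)+\la\mu_{\beta_1},\chi_0\varphi\ra,
\qquad
\mathcal L(\varphi)=\int h_1\varphi\,dpdv+\int J(\chi_0\varphi)\,dp,
\end{equation}
where $h_1=\chi_0h+\beta_1(f)\cT\chi_0\in L^1$. Integrals in $p$ of
collision quantities are taken over $0<t<T$.

The functional $\mathcal L$ has the following continuity property.
\begin{itemize}
\item[$(*)$] If the functions $\varphi_i$ are uniformly bounded and converge
to $\varphi$ in measure on $K$, and if
$\sup_i\int\cF(\chi_0\varphi_i)\,dp<\infty$, then
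$\mathcal L(\varphi_i)\to\mathcal L(\varphi)$.
\end{itemize}
Indeed, the differences $\chi_0\varphi_i-(\chi_0\varphi_i)'$ are bounded in
the $L^2$ space with weight $B(F+F')\one_{f,f'\le M}$, and they converge
almost everywhere along subsequences. So they converge weakly. By the proof
of \eqref{Jbound}, $\int J\,dp$ is a bounded linear functional on this
space.

Put $E(\varphi)=\int f(p,u)\cE_u(\varphi)\,du$, so that $\cF\le ME$. Since
$\beta_1(f)$ is a Lipschitz function of $\sqrt{f_M}$, Lemma \ref{coer} gives
$\int E(g)\,dp<\infty$.

Fix $\eps$, and put $g_\eps=S_\eps g$ and
$\varphi_\eps=\chi\dot\beta(g_\eps)$. In Steps 1--3 the constants may depend
on $\eps$. By \eqref{T3},
\begin{equation}\label{fin}
\int a\,\big(N(g_\eps)+N(\varphi_\eps)\big)\,dp<\infty .
\end{equation}
By \eqref{T1},
\begin{equation}\label{up}
\cF(\chi_0S_\eps\varphi)\lesssim aN(\varphi)+\rho_2\|\varphi\|_{L^\infty_v}^2 .
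\end{equation}
With \eqref{Jbound} and \eqref{geq}, this shows that $g_\eps$ satisfies the
hypothesis of Lemma \ref{close} with $A\lesssim1$.

\smallskip
{\it Step 2. The test function.}
Define
\[
G=\chi\,\dot\beta(Pg_\eps),\qquad \varphi=PG .
\]
The function $Pg_\eps$ is Lipschitz, so the classical chain rule and
\eqref{dual} give
\begin{equation}\label{chain}
-\int\beta(Pg_\eps)\,\cT\chi\,dpdv=\int G\,\cT Pg_\eps\,dpdv
=\la\cT g,S_\eps\varphi\ra .
\end{equation}
By \eqref{c1}, $\|\cT G\|_{L^1}\lesssim\eta^{-s}$. So Lemma \ref{close} also
applies to $G$, with $A\lesssim\eta^{-s}$. Since $Z$ is an approximate
identity, \eqref{c1} shows that $Pg_\eps\to g_\eps$ and
$\varphi\to\varphi_\eps$ in $L^1(K')$ as $\eta\to0$. Moreover, \eqref{fin}
and two applications of Proposition \ref{comm} give
\begin{equation}\label{high}
\cN(g_\eps)+\cN(Pg_\eps)+\cN(G)+\cN(\varphi)\lesssim1 .
\end{equation}

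\smallskip
{\it Step 3. The limit $\eta\to0$.}
We claim that $\int\cF(\chi_0S_\eps\varphi)\,dp$ stays bounded. Put
$\ell_1=\eta^{1/28}$, which is less than $\ell_0$ by \eqref{s0}. We
distinguish the set $U=\{p:\Theta\le\ell_1^{-1}\}$ from its complement.

On $U$ we have $a\le\ell_1^{-1}$. For any function $X$,
\[
\int a\|X-X^{(\ell_1)}\|_{L^2_v}^2dp\lesssim\ell_1^{2s}\cN(X).
\]
Hence, for $X=g_\eps$ and for $X=G$, the bounds \eqref{c2} and \eqref{high}
give
\[
\int_Ua\|PX-X\|^2_{L^2_v}dp\lesssim\ell_1^{2s}+\ell_1^{-2}\eta^{1/7-s}
\lesssim\eta^{s/14}.
\]
Since $\varphi-\varphi_\eps=(PG-G)
+\chi\big(\dot\beta(Pg_\eps)-\dot\beta(g_\eps)\big)$, the same bound holds
for $\varphi-\varphi_\eps$. Splitting the integral that defines $N$ at
$|\ell|=\ell_0$, we get
\[
\int_UaN(\varphi)\,dp\lesssim\cN(\varphi)+\int aN(\varphi_\eps)\,dp
+\ell_0^{-2s}\eta^{s/14}\lesssim1 .
\]
By \eqref{up}, the claim holds on $U$.

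Outside $U$ write
$\varphi=(\varphi-\varphi^{(\ell_0)})+\varphi^{(\ell_0)}$. The first part is
controlled by \eqref{up} and \eqref{high}, because
\[
\int aN(\varphi-\varphi^{(\ell_0)})\,dp\lesssim\cN(\varphi).
\]
The function $\chi_0S_\eps\varphi^{(\ell_0)}$ is bounded, is supported in
$|v|\le R$, and has Lipschitz constant $O(1/\ell_0)$ in $v$. Here we use the
factor $f\one_{f\le M}$ in the definition of $\cF$. Separating $|v|\le R+1$
from $|v|>R+1$, and using \eqref{cv} in the second region, we obtain
\[
\cF(\chi_0S_\eps\varphi^{(\ell_0)})\lesssim
\ell_0^{-2s}\rho_{3/2}\int_{|v|\le R+1}\min(f,1)\,dv+\rho_2 .
\]
By Lemma \ref{tail}, the integral of this expression outside $U$ is at most
a constant times $\ell_0^{-2s}\eta^{s/6720}+1$. This is bounded, by
\eqref{s0}. The claim is proved.

We can now use $(*)$ in \eqref{chain}. Since
$|S_\eps\varphi|\le\|\chi\|_\infty\|\dot\beta\|_\infty$, we find
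\begin{equation}\label{epsid}
\Big|\int\beta(g_\eps)\cT\chi\,dpdv+\mathcal L(S_\eps\varphi_\eps)\Big|
\le\|\chi\|_\infty\|\dot\beta\|_\infty\|\mu_{\beta_1}\| .
\end{equation}

\smallskip
{\it Step 4. The limit $\eps\to0$.}
Applying \eqref{T2} twice, we have
$E(\chi_0S_\eps\varphi_\eps)\lesssim E(g)+\rho_2$, uniformly in $\eps$. Also
$S_\eps\varphi_\eps\to\chi\dot\beta(g)=\chi\dot\beta(f)$ in measure. So
$(*)$ applies again. By \eqref{split} and the identity
$\dot\beta_1\dot\beta=\dot\beta$,
\[
\mathcal L(\chi\dot\beta(f))=\int\cQ_{\beta_1}(\chi\dot\beta(f))\,dp
=\int\cQ_\beta(\chi)\,dp .
\]
Since $\beta(g)=\beta(f)$ on the support of $\chi$, the limit of
\eqref{epsid} is \eqref{goal}. This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $\beta\in\cB$ be concave. For the cross-section
$B\one_{\theta>\theta_0}$, the equality between $\cQ_\beta$ and
$\cR_1+\cR_2+\cR_3$ is an algebraic identity. Let $\theta_0\to0$. Then
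$\cQ_\beta$ converges by absolute convergence, $\cR_1$ and $\cR_2$ converge
by \eqref{cv} and $\int\theta b\,d\sigma<\infty$, and $\cR_3$ converges
monotonically. So \eqref{renorm} is \eqref{defect} with $\mu_\beta=0$.

For a general $\beta$ as in the corollary, define $\beta_k\in\cB$ by
$\ddot\beta_k(r)=\ddot\beta(r)\vartheta(r/k)$. Then
$0\le r\dot\beta_k\le\beta_k\le\beta$, and the functions $\Gamma_k$ increase
to $\Gamma$. We pass to the limit by dominated convergence in $\cR_1$ and
$\cR_2$, and by monotone convergence in $\cR_3$.

Finally, let $\beta\in\cB$ be concave again. The terms $\cR_1$ and $\cR_2$
of \eqref{approx} converge in distributions, because $f_n\to f$ in $L^1$
with the weight $\la v\ra^{3/2}$. Since $\mu_\beta=0$, the terms $\cR_3$
converge in distributions too. Their integrands
$\kappa_nB_nf_n(v'_*)\Gamma(f_n,f'_n)$ are non-negative and converge almost
everywhere along subsequences. Scheff\'e's lemma gives the strong
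convergence. \qed

\end{document}
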